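\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sch}{\mathcal{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the planar sampling inequality\\ for Hermite windows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Jaming and Speckbacher estimated the sampling constant of a relatively dense subset of the plane for the short-time Fourier transform with a Hermite window. We give a short proof of their theorem, based on Mehler's formula, the residue theorem and Young's inequality. The argument covers all $1\leq p\leq\infty$ at once and yields a smaller, fully explicit constant.
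\end{abstract}

\section{Introduction}

This note is about recovering the norm of a short-time Fourier transform $V_gf$ from its values on part of the time-frequency plane. A measurable set $\Omega\subset\C$ is a \emph{sampling set} for $V_g$ if
$$
\|V_gf\|_{L^p(\C)}\leq K\,\|V_gf\|_{L^p(\Omega)}
$$
for all $f$ in the modulation space $M^p(\R)$. The problem is to bound the \emph{sampling constant} $K$ in terms of the geometry of $\Omega$. Given $0<\gamma\leq1$ and $R>0$, we say that $\Omega$ is \emph{$(\gamma,R)$-dense} if
$$
|\Omega\cap\D(z,R)|\geq\gamma\pi R^2,\qquad\forall z\in\C,
$$
where $\D(z,R)$ is the open disc with center $z$ and radius $R$.

The model for such questions is the Logvinenko--Sereda theorem on band-limited functions \cite{LS}, for which Kovrijkine \cite{Kov} obtained a constant that is polynomial in $1/\gamma$. For the Gaussian window, the sampling sets are exactly the sets that are $(\gamma,R)$-dense for some $\gamma$ and $R$, by work of Janson, Peetre and Rochberg \cite{JPR} and of Ortega-Cerd\`a \cite{OC}. Jaming and Speckbacher \cite[Theorems 1.1 and 4.6]{JS} gave a quantitative result for every Hermite window $h_n$. They showed that, for $1\leq p<\infty$, one can take $K=\eta\,(C/\gamma)^{\sigma}$ with
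\begin{equation}\label{eq:JS}
\sigma=C\Big(R^2+\ln\frac1{\nu_n(R)}+n^2\ln n+1\Big),\qquad
\eta=\frac{R^2}{\nu_n(R)}\,C^{R^2+1}.
\end{equation}
Here $C$ is a numerical constant, $\nu_n(R)=\int_0^{\pi R^2}L_n(t)^2e^{-t}dt$, and $L_n$ is the $n$-th Laguerre polynomial. Their proof combines Brudnyi's Remez inequality for plurisubharmonic functions \cite{Bru}, a quantitative maximum principle for polyanalytic functions, the local reproducing formula of \cite{AS}, and a splitting of the plane into good and bad points.

For $p=2$, a second proof comes from the spectral inequality of Pfeiffer and T\"aufer \cite{PT} for the Landau operator (see \cite{OT} for higher dimensions). It gives an exponent of order $1+R^2+R\sqrt n$. That proof establishes magnetic Bernstein inequalities of all orders, transfers them to the derivatives of $|V_{h_n}f|^2$, and then follows Kovrijkine's scheme.

Our aim is a direct proof of the following statement. It contains the theorem of Jaming and Speckbacher with the constants \eqref{eq:JS} (see Remark~\ref{rem:JS}), and has the exponent of Pfeiffer and T\"aufer for every $p$.

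\begin{theorem}\label{thm:main}
There is a numerical constant $C$ with the following property. If $1\leq p\leq\infty$, $n\geq0$, and $\Omega\subset\C$ is $(\gamma,R)$-dense, then
$$
\|V_{h_n}f\|_{L^p(\C)}\leq\Big(\frac C\gamma\Big)^{C(1+R^2+R\sqrt n)}\|V_{h_n}f\|_{L^p(\Omega)},\qquad\forall f\in M^p(\R).
$$
\end{theorem}

The idea is to compute $V_{h_n}f(z)$ by interpolation from $N$ points of $\Omega$ that lie on one radius of $\D(z,R)$. Up to a phase, $V_{h_n}f$ is reproduced by a Gaussian kernel. Its restriction to a line is therefore an entire function, and the interpolation error is at most $2^{-N}$ times the convolution of $|V_{h_n}f|$ with a fixed Gaussian. This holds at \emph{every} point $z$ with the \emph{same} $N$, so we can take $L^p$-norms and absorb the error. No Remez inequality, Bernstein inequality or selection of good regions is needed, and neither are polyanalytic functions or several complex variables.

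The individual tools are known. The Gaussian kernel is the heat kernel of the twisted Laplacian \cite{Tha}, and it takes over the role of the local formula of \cite{AS}. Heat kernels are a familiar source of analyticity in control theory, see e.g.\ \cite{AEWZ}. Passing to a well-chosen segment is a standard step in multidimensional versions of Kovrijkine's theorem. Interpolation at separated points of a measurable set appears in Nazarov, Sodin and Volberg \cite{NSV}. Badalucco and Franchi \cite[Appendix A]{BF} recently combined it with Chebyshev's inequality to shorten Kovrijkine's proof for band-limited functions, while keeping Bernstein's inequality and the good intervals. Absorbing an error that is dominated by a convolution is a basic device of coorbit theory \cite{FG}. What we add is the pointwise estimate of Lemma~\ref{lem:pointwise}, in which these ideas fit together.

Section~2 fixes the notation and derives the reproducing formula. Section~3 contains the interpolation inequality, and Theorem~\ref{thm:main} is proved in Section~4.

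\section{Preliminaries and Notation}

\subsection{The Short-Time Fourier Transform}

For $z=x+i\xi\in\C$ we use the symmetric time-frequency shifts
$$
\rho(z)g(t):=e^{2\pi i\xi(t-x/2)}g(t-x).
$$
They are unitary on $L^2(\R)$ and satisfy
\begin{equation}\label{eq:group}
\rho(z)\rho(w)=e^{\pi i\Im(z\overline w)}\rho(z+w).
\end{equation}
The short-time Fourier transform of $f\in\Sch'(\R)$ with window $g\in\Sch(\R)$ is $V_gf(z):=e^{-\pi ix\xi}\langle f,\rho(z)g\rangle$, where the bracket is conjugate-linear in its second entry. It is continuous and grows at most polynomially. For any nonzero $g\in\Sch(\R)$, the space $M^p(\R)$ consists of those $f$ for which $V_gf\in L^p(\C)$; see \cite[Chapter 11]{Gro}.

\subsection{Hermite Windows and a Gaussian Reproducing Formula}

Let $h_n(t)=c_ne^{\pi t^2}\big(\frac d{dt}\big)^ne^{-2\pi t^2}$, with $c_n>0$ and $\|h_n\|_2=1$, be the Hermite functions. Besides their orthonormality, we only need Mehler's formula (see e.g.\ \cite[Chapter 1]{Tha}). In this normalization it states that, for $a>1$,
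\begin{equation}\label{eq:mehler}
\sum_{k\geq0}\Big(\frac{a-1}{a+1}\Big)^kh_k(t)h_k(y)
=\frac{a+1}{\sqrt{2a}}\,e^{-\frac{\pi a}2(t-y)^2-\frac\pi{2a}(t+y)^2}.
\end{equation}
From now on $n\geq0$ and $f\in\Sch'(\R)$ are fixed, and we write
$$
F(z):=\langle f,\rho(z)h_n\rangle,\qquad\text{so that}\qquad|F|=|V_{h_n}f|.
$$

\begin{lemma}\label{lem:repr}
Let $a>1$ and $\lambda_n:=\frac{a+1}2\big(\frac{a+1}{a-1}\big)^n$. Then
\begin{equation}\label{eq:repr}
F(z)=\lambda_n\int_\C F(w)\,e^{-\frac{\pi a}2|z-w|^2+\pi i\Im(\overline zw)}\,dw,\qquad\forall z\in\C.
\end{equation}
\end{lemma}

\begin{proof}
Write $w=x+i\xi$, evaluate the Gaussian integral in $\xi$, and substitute $y=t-x$. By \eqref{eq:mehler},
$$
\int_\C e^{-\frac{\pi a}2|w|^2}\rho(w)h_n(t)\,dw
=\sqrt{\frac2a}\int_\R e^{-\frac{\pi a}2(t-y)^2-\frac\pi{2a}(t+y)^2}h_n(y)\,dy
=\frac{h_n(t)}{\lambda_n}.
$$
The integral on the left converges in $\Sch(\R)$, because each Schwartz seminorm of $\rho(w)h_n$ grows at most polynomially in $w$. Applying $\rho(z)$, using \eqref{eq:group} and replacing $w$ by $w-z$, we get
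$$
\rho(z)h_n=\lambda_n\int_\C e^{-\frac{\pi a}2|z-w|^2+\pi i\Im(z\overline w)}\rho(w)h_n\,dw.
$$
Pairing with $f$ gives \eqref{eq:repr}.
\end{proof}

\section{An Interpolation Inequality for Entire Functions}

The next lemma is Lagrange interpolation with Hermite's form of the remainder.

\begin{lemma}\label{lem:interp}
Let $\varphi$ be entire and let $T\subset(0,1)$ be measurable with $|T|\geq\beta>0$. For every integer $N\geq1$,
$$
|\varphi(0)|\leq\Big(\frac{2e}\beta\Big)^{N-1}\sup_{t\in T}|\varphi(t)|+2^{-N}\max_{|t|=3}|\varphi(t)|.
$$
\end{lemma}

\begin{proof}
Put $\delta=\beta/N$. Since $\int_0^\delta\#\big(T\cap(s+\delta\Z)\big)\,ds=|T|\geq N\delta$, some translate of $\delta\Z$ contains $N$ points $t_1<\dots<t_N$ of $T$. In particular $|t_k-t_j|\geq|k-j|\delta$. The residue theorem gives
$$
\varphi(0)=\sum_{j=1}^N\varphi(t_j)\prod_{k\neq j}\frac{t_k}{t_k-t_j}
+\frac1{2\pi i}\int_{|t|=3}\varphi(t)\prod_{k=1}^N\frac{t_k}{t_k-t}\,\frac{dt}t.
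$$
On the circle $|t|=3$ each factor $t_k/(t_k-t)$ has modulus at most $1/2$, so the last term is bounded by $2^{-N}\max_{|t|=3}|\varphi(t)|$. For the sum we use
$$
\sum_{j=1}^N\prod_{k\neq j}\frac{t_k}{|t_k-t_j|}
\leq\sum_{j=1}^N\frac{\delta^{1-N}}{(j-1)!\,(N-j)!}
=\Big(\frac2\beta\Big)^{N-1}\frac{N^{N}}{N!}
$$
and $N^N/N!=\prod_{k=1}^{N-1}(1+1/k)^k\leq e^{N-1}$.
\end{proof}

\section{Sampling Bounds for Hermite Windows}

Let $\Omega$ be $(\gamma,R)$-dense. After changing it by a null set, we may assume that it is a Borel set. For $a>1$ and $\lambda_n$ as in Lemma~\ref{lem:repr}, define the Gaussian
$$
G(w):=\lambda_n\,e^{14\pi aR^2}\,e^{-\pi a|w|^2/4}.
$$

\begin{lemma}\label{lem:pointwise}
For every $z\in\C$ and every integer $N\geq1$,
\begin{equation}\label{eq:pointwise}
|F(z)|\leq\frac2\gamma\Big(\frac{8e}\gamma\Big)^{N-1}\frac1{\pi R^2}\int_{\Omega\cap\D(z,R)}|F(w)|\,dw+2^{-N}\big(G*|F|\big)(z).
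\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:group}, replacing $f$ by $\rho(-z)f$ replaces $|F|$ by $|F(z+\cdot)|$. As $\Omega-z$ is again $(\gamma,R)$-dense, we may take $z=0$.

We first choose a radius of $\D(0,R)$. Set
$$
m:=\frac1{\gamma\pi R^2}\int_{\Omega\cap\D(0,R)}|F(w)|\,dw,\qquad
E:=\{w\in\Omega\cap\D(0,R):\ |F(w)|\leq2m\}.
$$
By Chebyshev's inequality, the part of $\Omega\cap\D(0,R)$ outside $E$ has measure at most $\gamma\pi R^2/2$. Hence $|E|\geq\gamma\pi R^2/2$. In polar coordinates,
$$
\frac{\gamma\pi}2\leq\frac{|E|}{R^2}=\int_0^{2\pi}\!\!\int_0^1\chi_E(tRe^{i\theta})\,t\,dt\,d\theta
\leq\int_0^{2\pi}\!\!\int_0^1\chi_E(tRe^{i\theta})\,dt\,d\theta.
$$
So there is $u\in\C$ with $|u|=R$ such that $T:=\{t\in(0,1):\ tu\in E\}$ has measure at least $\gamma/4$.

Next we extend $\varphi(t):=F(tu)$ to complex $t$. For real $t$, Lemma~\ref{lem:repr} reads
$$
\varphi(t)=\lambda_n\int_\C F(w)\exp\Big(-\frac{\pi a}2|w|^2+\pi t\big[a\Re(\overline uw)+i\Im(\overline uw)\big]-\frac{\pi a}2R^2t^2\Big)\,dw.
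$$
Since $F$ grows at most polynomially, the right-hand side is an entire function of $t$. The expression in square brackets has modulus at most $aR|w|$, and $3R|w|\leq|w|^2/4+9R^2$. Thus, for $|t|=3$, the real part of the exponent is at most
$$
\pi a\Big(-\frac{|w|^2}2+3R|w|+\frac92R^2\Big)\leq\pi a\Big(-\frac{|w|^2}4+14R^2\Big).
$$
This shows that $\max_{|t|=3}|\varphi(t)|\leq(G*|F|)(0)$. As $|\varphi|\leq2m$ on $T$, Lemma~\ref{lem:interp} with $\beta=\gamma/4$ gives \eqref{eq:pointwise}.
\end{proof}

Taking norms now yields Theorem~\ref{thm:main}, with explicit constants.

\begin{theorem}\label{thm:precise}
Let $1\leq p\leq\infty$, let $\Omega\subset\C$ be $(\gamma,R)$-dense, and put $N:=3+\lceil130(R^2+R\sqrt n)\rceil$. Then
$$
\|V_{h_n}f\|_{L^p(\C)}\leq\Big(\frac{22}\gamma\Big)^N\|V_{h_n}f\|_{L^p(\Omega)},\qquad\forall f\in M^p(\R).
$$
\end{theorem}

\begin{proof}
Choose $a=2+\sqrt n/R$. Then $\lambda_n\leq a\,e^{2n/(a-1)}\leq a\,e^{2R\sqrt n}$ and $aR^2=2R^2+R\sqrt n$. Since $14\pi<44$ and $88<130\ln2$,
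$$
\|G\|_{L^1(\C)}=\frac{4\lambda_n}a\,e^{14\pi aR^2}\leq4e^{88(R^2+R\sqrt n)}\leq2^{N-1}.
$$
The average in \eqref{eq:pointwise} is the convolution of $\chi_\Omega|F|$ with the probability density $\chi_{\D(0,R)}/(\pi R^2)$. Young's inequality, applied to both terms of \eqref{eq:pointwise}, therefore gives
$$
\|F\|_{L^p(\C)}\leq\frac2\gamma\Big(\frac{8e}\gamma\Big)^{N-1}\|F\|_{L^p(\Omega)}+\frac12\|F\|_{L^p(\C)}.
$$
The last term is finite because $f\in M^p(\R)$, so it can be moved to the left. The result follows from $4<8e<22$.
\end{proof}

\begin{remark}\label{rem:JS}
Theorem~\ref{thm:precise} implies the bound of \cite{JS} with $C=260$ in \eqref{eq:JS}, where $n^2\ln n$ is read as $0$ for $n=0$. Indeed, the Laguerre polynomials satisfy $\int_0^\infty L_n(t)^2e^{-t}dt=1$ and $L_n(t)^2e^{-t}\leq1$ for $t\geq0$ \cite[Sections 5.1 and 7.21]{Sze}. Hence $\nu_n(R)\leq\min(1,\pi R^2)$, which gives $\ln(1/\nu_n(R))\geq0$ and $\eta\geq C/\pi\geq1$. Moreover, $R\sqrt n\leq R^2+n\leq R^2+n^2\ln n+1$, so that
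$$
N\leq4+130\,(2R^2+n^2\ln n+1)\leq\sigma.
$$
As $\gamma\leq1$, we conclude that $(22/\gamma)^N\leq\eta\,(C/\gamma)^\sigma$.
\end{remark}

\begin{remark}
For $p=2$ the same proof treats the first $n+1$ Landau levels together, which is the setting of \cite{PT}. Let $F=\sum_{k=0}^nF_k$, where $F_k(z)=\langle f_k,\rho(z)h_k\rangle$ and $f_k\in L^2(\R)$. Then \eqref{eq:repr} holds with $\widetilde F:=\sum_k(\lambda_k/\lambda_n)F_k$ in place of $F$ under the integral. Consequently \eqref{eq:pointwise} holds with $G*|\widetilde F|$ in the last term. The $F_k$ are orthogonal in $L^2(\C)$ \cite[Theorem 3.2.1]{Gro} and $\lambda_k\leq\lambda_n$, so $\|\widetilde F\|_{L^2(\C)}\leq\|F\|_{L^2(\C)}$. We obtain $\|F\|_{L^2(\C)}\leq(22/\gamma)^N\|F\|_{L^2(\Omega)}$ with the same $N$.
\end{remark}

\end{document}
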